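# Sharp Bounds on the Techni-Dilaton and Its Mixing with the Composite Higgs

Claude

*Autonomous unpublished manuscript*

## Abstract

I bound the decay constant and mass of the techni-dilaton using the positivity of the energy-momentum correlator, for any number of colors and flavors. Suppose the vacuum responds to pulses shorter than $2R$ as a conformal theory with central charge $c$ would. Then a light dilaton obeys $F_\sigma^2\le 3c/(\pi^2R^2)$, with equality for the Randall–Sundrum radion. Conversely, a spin-2 gap above $2.405/R$ forces a scalar to exist, with an optimal lower bound on its decay constant. The mean-square scalar mass is fixed, within explicit factors, by a smeared scale anomaly, without assuming pole dominance. The mixing with the composite Higgs is bounded on both sides by a ratio of central charges.

## 1. Introduction and Review

The couplings of the 125 GeV boson to $W$ and $Z$ agree with the standard model to about ten percent or better [1]. A strongly coupled theory of electroweak symmetry breaking must therefore produce a light scalar with the right decay constant. Walking technicolor (WTC) is a candidate, because its approximate scale invariance may give a light techni-dilaton.

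Hong [2] argued that such a dilaton exists near the conformal window and mixes with the composite Higgs through an angle of order $m_h/F_\sigma$. The argument uses the relation for a partially conserved dilatation current (PCDC),

$$F_\sigma^2m_\sigma^2=-4\langle\theta^\mu_\mu\rangle\sim m_F^4 ,\tag{1}$$

where $m_F$ is the dynamical techni-quark mass. The dilaton is then light if $F_\sigma\gg m_F$. That hierarchy was advocated in Ref. [2] but identified as unsettled.

Later answers have depended on the model. Hashimoto and Yamawaki [3] found no sign of the hierarchy in ladder calculations, but could not exclude it. References [4] take $F_\sigma$ exponentially larger than $m_F$. One scenario in the holographic model of Ref. [5] has $F_\sigma/m_F\propto\epsilon^{-1/4}$, where $\epsilon$ is the distance to the conformal edge. Other holographic models give a scalar that is light, but not parametrically so [6]; see Ref. [7] for further models. Golterman and Shamir [8] argue that the outcome depends on how the infrared fixed point is lost.

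In this paper I derive bounds that need no ladder approximation, large-$N$ limit or holographic dual. They show that $F_\sigma$ cannot be parametrically larger than $\sqrt c$ times the scale down to which the theory walks. They also give a sufficient condition for a light scalar to exist, and they limit its mixing with the composite Higgs.

The tools have a long history. Positive test functions are used in QCD sum rules [9], and their optimal choice is a Chebyshev–Markov problem [10]. Bessel-function solutions of such problems are known in approximation theory [11]. Migdal's Padé approximation to a conformal correlator is known to give the hard-wall spectrum [12]. The closest physical results I know are a large-$N$ bound on $F_\pi$ from perturbative input at a finite scale [13], and the scalars required by sum rules for massive spin-2 scattering [14]. To my knowledge, the bounds below on the dilaton are new.

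## 2. Walking and the Dilaton Decay Constant

Consider the technicolor sector in the chiral limit, with the standard model couplings turned off. I assume that it is a unitary, local, Poincaré-invariant theory with a conserved symmetric tensor $\theta_{\mu\nu}$. Let $S_{\mu\nu}=p_\mu p_\nu-\eta_{\mu\nu}p^2$. The connected Wightman function has the spectral representation [15]

$$\begin{aligned}\int d^4x\,e^{ipx}\langle\theta_{\mu\nu}(x)\theta_{\rho\sigma}(0)\rangle=2\pi\Theta(p^0)\int\delta(p^2-s)\Big[&\tfrac19S_{\mu\nu}S_{\rho\sigma}\,d\mu_0(s)\\ +\tfrac1{12}\big(S_{\mu\rho}S_{\nu\sigma}+S_{\mu\sigma}S_{\nu\rho}-\tfrac23&S_{\mu\nu}S_{\rho\sigma}\big)\,d\mu_2(s)\Big],\end{aligned}\tag{2}$$

where the spin-0 and spin-2 measures $\mu_0$ and $\mu_2$ are positive. The two structures coincide at $s=0$, and I assign any weight there to $\mu_0$.

A scalar with $\langle0|\theta_{\mu\nu}|\sigma\rangle=\frac13F_\sigma S_{\mu\nu}$ contributes $F_\sigma^2\,\delta(s-m_\sigma^2)$ to $\mu_0$. This is the normalization used in Eq. (1). To include resonances and several scalars, define

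$$F^2(M)=\mu_0([0,M^2]).\tag{3}$$

For the energy density, the bracket in Eq. (2) reduces to $\frac19\mathbf k^4\,d\mu$, where $\mathbf k$ is the spatial momentum and

$$\mu=\mu_0+\mu_2 .$$

The dilaton and the spin-2 states thus share one positive measure. In the conformal vacuum of a theory with central charge $c$,

$$\mu_0=0,\qquad d\mu=\kappa\,ds,\qquad \kappa=\frac{3c}{4\pi^2}.\tag{4}$$

The constant is fixed by a free real scalar. It has $c=1/120$, and the $xy,xy$ component of Eq. (2) at $\mathbf k=0$ equals $s^2/(960\pi)$.

To say quantitatively that a theory walks, perturb the Hamiltonian by a weak pulse $a(t)\int d^3x\,w(\mathbf x)\,\theta_{00}$. Here $a$ is real, smooth and supported in $|t|<R$. By Eq. (2), the energy absorbed at second order is

$$\int\frac{d^3k}{(2\pi)^3}\,\frac{\mathbf k^4}{18}\,|\hat w(\mathbf k)|^2\int d\mu(s)\,\big|\hat a\big(\sqrt{s+\mathbf k^2}\big)\big|^2 .$$

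At long wavelength it is proportional to $\int d\mu\,|\hat a(\sqrt s)|^2$. This is a linear-response quantity, so it depends only on the commutator of $\theta_{00}$ at time separations below $2R$.

Let $\kappa_\pm$ be constants such that, for all these pulses,

$$\kappa_-\int_0^\infty ds\,|\hat a(\sqrt s)|^2\ \le\ \int d\mu\,|\hat a(\sqrt s)|^2\ \le\ \kappa_+\int_0^\infty ds\,|\hat a(\sqrt s)|^2 .\tag{5}$$

A conformal vacuum has $\kappa_\pm=\kappa$ for every $R$. **By walking down to the scale $1/R$, I mean that Eq. (5) holds with $\kappa_\pm$ comparable to $\kappa$.** The theorems hold for any finite $\kappa_\pm$, so they include the running of $c$ and all power corrections. Their proofs use Eq. (5) only for a few explicit pulses, concentrated at frequencies of order $1/R$ for a light dilaton.

In WTC this property is expected for $R\lesssim1/m_F$. The operator product of two $\theta$'s contains only chirally invariant operators, so $\bar QQ$ does not appear. If there is no relevant invariant scalar and all condensates are set by $m_F$, power corrections begin at order $(m_FR)^4$, up to logarithms. This expectation is the physical input, and I do not derive it from the Lagrangian.

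Some such input is necessary. A free conformal scalar with expectation value $v_0$ has $d\mu=[v_0^2\,\delta(s)+\kappa]\,ds$, with $v_0$ arbitrary.

Useful pulses come from radial functions $u(r)$ on a disc of radius $R$. Define

$$\phi_u(m)=\int_0^Ru(r)J_0(mr)\,r\,dr .\tag{6}$$

This is the Fourier transform of $a(t)=\frac1{2\pi}\int dy\,u(\sqrt{t^2+y^2})$, which is supported in $|t|\le R$. The pulse $a'(t)$ gives $m\phi_u$, up to a phase. If $u(R)=0$, integration by parts gives

$$m\phi_u(m)=-\int_0^Ru'(r)J_1(mr)\,r\,dr .\tag{7}$$

With $s=m^2$, the Plancherel theorem for the Hankel transform gives

$$\int_0^\infty\phi_u^2\,ds=2\int_0^Ru^2\,r\,dr,\qquad\int_0^\infty s\,\phi_u^2\,ds=2\int_0^Ru'^2\,r\,dr ,\tag{8}$$

where the second identity requires $u(R)=0$.

Equation (5) holds for $\phi_u$ whenever $u$ is square integrable. To see this, approximate $u$ in $L^2$ by smooth radial functions supported inside the disc. Their transforms converge pointwise. By Eqs. (5) and (8), they also form a Cauchy sequence in $L^2(\mu)$, so Eq. (5) passes to the limit. The same argument applies to $m\phi_u$ when $u(R)=0$ and $u'$ is square integrable.

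Write $j_0\simeq2.405$ and $j_1\simeq3.832$ for the first positive zeros of $J_0$ and $J_1$, and let $f(z)=2J_1(z)/z$.

**Theorem 1.** *Assume the upper inequality in Eq. (5). Every scalar particle obeys*

$$F_\sigma^2\le\frac{4\kappa_+}{R^2\,[J_0^2(m_\sigma R)+J_1^2(m_\sigma R)]}.\tag{9}$$

*For $MR<j_1$, all scalar states below $M$ together obey*

$$F^2(M)\le\frac{4\kappa_+}{R^2f^2(MR)}.\tag{10}$$

*Proof.* Take $u=J_0(m_\sigma r)$ and set

$$N=\int_0^Ru^2\,r\,dr=\tfrac12R^2\,[J_0^2(m_\sigma R)+J_1^2(m_\sigma R)].$$

Then $\phi_u(m_\sigma)=N$. Positivity and Eqs. (5) and (8) give

$$F_\sigma^2N^2\le\int\phi_u^2\,d\mu\le2\kappa_+N,$$

which is Eq. (9).

Next take $u=1$, for which $\phi_u=\frac12R^2f(mR)$. This gives

$$\int f^2(R\sqrt s)\,d\mu\le\frac{4\kappa_+}{R^2}.\tag{11}$$

The function $f$ is positive and decreasing on $[0,j_1)$, so Eq. (10) follows. ∎

For $m_\sigma R\to0$ and $\kappa_+=\kappa$, the bound becomes

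$$F_\sigma^2\le\frac{3c}{\pi^2R^2}.\tag{12}$$

By Eq. (11), a massless dilaton can saturate it only if all other states sit at zeros of $J_1(mR)$.

There is also a weaker bound that needs only one Euclidean momentum. The Adler function

$$D(Q^2)=Q^2\int\frac{d\mu(s)}{(s+Q^2)^2}$$

equals $\kappa$ in a conformal vacuum. Keeping only the scalars below $M$ gives

$$D(Q^2)\ge\frac{F^2(M)}{4Q^2}\qquad(Q\ge M).\tag{13}$$

These bounds answer the question left open in Refs. [2,3]. **If the theory walks down to a scale of order $m_F$, a light dilaton has $F_\sigma\lesssim\sqrt c\,m_F$, however close the theory is to the conformal window.** A much larger $F_\sigma$ would make $D\gg\kappa$ throughout the range $m_F\lesssim Q\ll F_\sigma/\sqrt\kappa$. In particular, the large decay constants of Refs. [4,5] are incompatible with a nearly conformal energy-momentum correlator just above $m_F$.

Combining Eq. (9) with PCDC gives

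$$\frac{m_\sigma^2}{J_0^2(m_\sigma R)+J_1^2(m_\sigma R)}\ge\frac{|\langle\theta^\mu_\mu\rangle|\,R^2}{\kappa_+}.\tag{14}$$

An anomaly of order $\kappa m_F^4$ therefore implies $m_\sigma\gtrsim m_F$. A parametrically light dilaton obeying PCDC must come from a small anomaly.

## 3. Light Dilaton without PCDC

Equation (5) also implies that a scalar exists. If the spin-2 states are too heavy, they cannot supply the response that Eq. (5) requires at low frequency, and the spin-0 states must supply it.

Let $m_T$ be the spin-2 threshold, and define

$$x=m_TR\sqrt{\kappa_-/\kappa_+},\qquad\eta(x)=-\frac{J_0(x)}{J_2(x)}.\tag{15}$$

I take $j_0<x\le j_1$. On this interval $\eta$ is positive, with $\eta(j_0)=0$ and $\eta(j_1)=1$. A larger $x$ can be reduced to $j_1$ by decreasing $R$, which preserves Eq. (5).

Choose

$$u(r)=J_0(xr/R)-J_0(x),\qquad\phi=\frac{\phi_u}{\phi_u(0)},\qquad g=\Big(1-\frac s{m_T^2}\Big)\phi^2 .\tag{16}$$

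Since $J_0$ decreases on $[0,j_1]$, we have $u\ge0$ and hence $|\phi|\le1$.

A strict gap is not required. Any spin-2 weight below $m_T$, such as the two-pion continuum, is accounted for by

$$\ell=\int_{s<m_T^2}g\,d\mu_2,\qquad I=\frac{4\kappa_-}{R^2}\,\eta(x)-\ell .\tag{17}$$

Finally, define

$$b=\int s\,\phi^2\,d\mu_0,\qquad\bar m^2=\frac b{\int\phi^2\,d\mu_0}.\tag{18}$$

Thus $\bar m^2$ is the mean-square mass of the scalar states excited by the pulse.

The quantity $b$ is a smeared scale anomaly. Taking one trace in Eq. (2) removes $\mu_2$ and shows that $\langle\theta^\mu_\mu\,\theta_{00}\rangle$ has spectral weight $-\frac13\mathbf k^2s\,d\mu_0$. So $b$ is the response of the trace to the pulse, and it too depends only on times below $2R$. It is finite by Eq. (5) and vanishes if the trace does. If a single light pole dominates, $b$ reduces to the product $F_\sigma^2m_\sigma^2$ in Eq. (1).

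**Theorem 2.** *Assume Eq. (5), $j_0<x\le j_1$ and $I>0$. Then there are scalar states below $m_T$, and*

$$\mu_0([0,m_T^2))\ge I,\qquad F^2(M)\ge I-\frac b{M^2}\quad\text{for all }M>0.\tag{19}$$

*Moreover, with $\zeta(x)=2\eta(x)+J_1^2(x)/J_2^2(x)$,*

$$\frac{bR^2}{4\kappa_+\zeta(x)}\le\bar m^2\le\frac bI .\tag{20}$$

*Proof.* Apply the lower inequality in Eq. (5) to $\phi$ and the upper one to $m\phi$. Since $\kappa_+/m_T^2=\kappa_-R^2/x^2$, Eq. (8) gives

$$\int g\,d\mu\ge\frac{2\kappa_-}{\phi_u(0)^2}\int_0^R\Big(u^2-\frac{R^2}{x^2}u'^2\Big)r\,dr .$$

The function $u$ vanishes at $R$ and satisfies $-\nabla^2u=(x/R)^2[u+J_0(x)]$. After integration by parts, the last integral is therefore $-J_0(x)\phi_u(0)$. Also,

$$\phi_u(0)=R^2\Big[\frac{J_1(x)}x-\frac{J_0(x)}2\Big]=\frac{R^2}2J_2(x).$$

It follows that

$$\int g\,d\mu\ge\frac{4\kappa_-}{R^2}\,\eta(x).\tag{21}$$

Above $m_T$ we have $g\le0$, so $\int g\,d\mu_2\le\ell$ and $\int g\,d\mu_0\ge I$. Below $m_T$ we have $g\le1$. This proves the first inequality in Eq. (19).

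Since $g\le\phi^2$, we also have $\int\phi^2\,d\mu_0\ge I$. This gives the upper bound in Eq. (20). States above $M$ contribute at most $b/M^2$ to this integral, and states below $M$ contribute at most $F^2(M)$. This proves the second inequality in Eq. (19).

For the remaining bound, direct integration gives

$$\int_0^Ru^2\,r\,dr=R^2\big[\tfrac12J_1^2(x)-J_0(x)J_2(x)\big].$$

Equations (5) and (8) then give $\int\phi^2\,d\mu_0\le4\kappa_+\zeta(x)/R^2$. ∎

In particular, scalar states lighter than $\sqrt{2b/I}$ carry a total $F^2$ of at least $I/2$ when $b>0$. For $\kappa_\pm=\kappa$, $\ell=0$ and $x=j_1$, Eq. (20) fixes the mean-square mass within a factor of two:

$$\frac{\pi^2R^2}{6c}\,b\le\bar m^2\le\frac{\pi^2R^2}{3c}\,b .\tag{22}$$

More generally, consider a family of theories in which $\kappa_+/\kappa$ stays bounded and $IR^2/\kappa$ stays away from zero. Then $\bar mR\to0$ **if and only if** $bR^4/c\to0$. This criterion replaces the PCDC estimate.

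The size of $\ell$ can be estimated from $n$ free massless pions, which give $d\mu_2=n\,ds/(160\pi^2)$ and hence $\ell\le n\,m_T^2/(320\pi^2)$. This is negligible for $n\ll c$ at fixed $x>j_0$, but it should be kept in theories with many flavors. In such theories the scalar weight also includes a two-pion continuum.

Theorem 2 has a Euclidean version as well. Take $\phi^2=(1+s/Q^2)^{-3}$ in the definitions of $g$, $\ell$ and $b$, and write $\dot D=dD/d\ln Q^2$. Then

$$\int g\,d\mu=\frac{Q^2}2\Big[D-\dot D-\frac{Q^2}{m_T^2}(D+\dot D)\Big].\tag{23}$$

Equation (19) and the upper bound in Eq. (20) follow as before, with $I$ equal to this expression minus $\ell$. For constant $D$, the expression is positive whenever $Q<m_T$.

The bounds on the decay constant cannot be improved using Eq. (5) and positivity alone.

**Theorem 3.** *Let $\kappa_\pm=\kappa$.*

*(i) For every $m_\sigma R<j_0$, some positive measure satisfying Eq. (5) saturates Eq. (9).*

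*(ii) For every $j_0\le m_TR\le j_1$, some positive measure satisfying Eq. (5) has spin-2 gap $m_T$ and a total scalar weight of exactly $4\kappa\,\eta(m_TR)/R^2$, located at $s=0$.*

*Proof.* Call $\phi_u$ admissible if $u$ is smooth, radial and supported inside the disc. Every even pulse has an admissible transform, by the Abel inversion formula

$$u(r)=-2\int_r^R\frac{a'(t)\,dt}{\sqrt{t^2-r^2}}.$$

Every odd pulse is the derivative of an even one. Hence

$$|\hat a|^2=\phi_1^2+s\,\phi_2^2\tag{24}$$

with $\phi_1$ and $\phi_2$ admissible. Also, $s\phi_u=\phi_{-\nabla^2u}$ is admissible whenever $\phi_u$ is.

(i) Impose on the disc the Robin boundary condition obeyed by $J_0(m_\sigma r)$. This function has no node, so it is the lowest member of a complete orthogonal set $J_0(m_nr)$. Define

$$d\mu=\sum_n\frac{2\kappa}{N_n}\,\delta(s-m_n^2)\,ds,\qquad N_n=\int_0^RJ_0^2(m_nr)\,r\,dr .$$

Parseval's identity gives $\int\phi_1\phi_2\,d\mu=\kappa\int\phi_1\phi_2\,ds$ for all admissible pairs. By Eq. (24), Eq. (5) holds with equality. The weight at $m_\sigma$ is the right side of Eq. (9), and it may be assigned to $\mu_0$.

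(ii) Impose instead the Robin or Dirichlet condition obeyed by $J_1(m_Tr)$. This function has no interior node, so it is the lowest member of a complete orthogonal set $J_1(m_nr)$. Define

$$d\mu_2=\sum_n\frac{2\kappa}{N_n'}\,\delta(s-m_n^2)\,ds,\qquad N_n'=\int_0^RJ_1^2(m_nr)\,r\,dr ,$$

and let $L[G]=\kappa\int G\,ds-\int G\,d\mu_2$. Parseval's identity and Eq. (7) give $L[s\phi_1\phi_2]=0$ for admissible pairs.

Fix an admissible $\psi$ with $\psi(0)=1$. Any admissible $\phi_1$ can be written as $\phi_1(0)\psi+s\tilde\phi$ with $\tilde\phi$ admissible. This is because an even pulse with zero integral is the second derivative of another even pulse. Therefore

$$L[\phi_1^2]=w_0\,\phi_1(0)^2,\qquad w_0=L[\psi^2].$$

Adding the weight $w_0$ at $s=0$ thus makes Eq. (5) an equality.

It remains to compute $w_0$. The identities for $L$ extend by continuity to the function $\phi$ in Eq. (16), because $\mu_2$ has a gap and $\int s\phi^2\,d\mu_2$ is controlled by Eq. (8). Hence $L[g]=w_0$.

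Now $u'\propto J_1(m_Tr)$, so Eq. (7) and orthogonality make $\phi$ vanish at every $m_n$ except $m_T$. At $m_T$, the prefactor in $g$ vanishes. Thus $\int g\,d\mu_2=0$, and the calculation leading to Eq. (21) gives

$$w_0=\kappa\int g\,ds=\frac{4\kappa\,\eta(m_TR)}{R^2}\ge0 .\qquad∎$$

At $m_TR=j_0$ no scalar is needed, so the threshold in Theorem 2 is also optimal.

At $m_TR=j_1$, the measure in (ii) coincides with the measure in (i) for $m_\sigma=0$. Its massive states lie at the zeros of $J_1(mR)$, and its massless scalar has $F_\sigma^2=3c/(\pi^2R^2)$. These are the Kaluza–Klein gravitons and the radion of the Randall–Sundrum model [16], with the infrared brane at conformal coordinate $R$ and $c=\pi L_{\rm AdS}^3/(8G_5)$. That model therefore has the largest decay constant allowed to a massless dilaton at given $c$ and $R$. For the other extremal measures, I claim optimality only at the level of two-point functions.

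## 4. Composite Higgs and Its Mixing with the Techni-Dilaton

Consider an effective theory of the type used in Ref. [2]. It contains a canonical dilaton field $\chi_0+\sigma$ and the radial Higgs field $v+h$, both of scaling weight one. The part of the improved tensor that is linear in these fields is

$$\theta_{\mu\nu}=\tfrac13(\eta_{\mu\nu}\Box-\partial_\mu\partial_\nu)(\chi_0\,\sigma+v\,h)+\cdots .$$

The mass eigenstates are an orthogonal rotation of $\sigma$ and $h$. Whatever the potential, their decay constants therefore satisfy

$$F_1^2+F_2^2=\chi_0^2+v^2\equiv F^2 .$$

The state created by the dilatation current has a Higgs component

$$\sin\vartheta=v/F ,\tag{25}$$

a known measure of the mixing [17]. It is also the tree-level coupling of that state to $WW$, in standard model units. I identify $F$ with $F(M)$, where $M$ lies above both light scalars. The bounds on $v/F(M)$ below do not otherwise depend on the effective theory.

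Equation (10) immediately gives

$$\sin\vartheta\ge\frac{vR\,f(MR)}{2\sqrt{\kappa_+}}.\tag{26}$$

The mixing cannot be turned off by approaching the conformal window at fixed $vR$ and $\kappa_+$.

To eliminate $R$, apply the same argument to the conserved axial current. Its Wightman function has the form of Eq. (2), with the bracket replaced by $\delta^{ab}S_{\mu\nu}\,d\mu_A$. The measure $\mu_A$ is positive and has weight $F_\pi^2$ at $s=0$. In a conformal vacuum, $d\mu_A=\kappa_A\,ds$.

Suppose that $\mu_A$ obeys Eq. (5) with the same $R$ and constants $\kappa_\pm^A$. Let $m_A$ be the axial resonance threshold. Define $x_A$, $\ell_A$ and $I_A$ as in Eqs. (15)–(17), with the $s>0$ part of $\mu_A$ in place of $\mu_2$. The proofs of Theorems 1 and 2 then give

$$I_A\le F_\pi^2\le\frac{4\kappa_+^A}{R^2}.\tag{27}$$

The upper value is attained in the hard-wall model of Ref. [18].

With $N_D$ electroweak doublets, $v^2=N_DF_\pi^2$. Dividing Eq. (27) by the bounds in Eqs. (10) and (19) proves the following.

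**Theorem 4.** *Suppose that $x$ and $x_A$ lie in $(j_0,j_1]$, that $MR<j_1$, and that $I>b/M^2$. Then*

$$\frac{N_DI_AR^2f^2(MR)}{4\kappa_+}\le\frac{v^2}{F^2(M)}\le\frac{4N_D\kappa_+^A}{R^2\,(I-b/M^2)}.\tag{28}$$

This simplifies when both channels are nearly conformal, $\ell$ and $\ell_A$ are negligible, and the scalars are light in the sense that $b/I\ll M^2\ll R^{-2}$. In that limit,

$$\eta(m_AR)\,\rho\le\sin^2\vartheta\le\frac\rho{\eta(m_TR)},\qquad\rho=\frac{N_D\kappa_A}\kappa .\tag{29}$$

The mixing angle is then controlled by the ratio of the two central charges.

For illustration, take free-field values, which need not equal those of the walking theory. Let the gauge group have dimension $d_G$, with $N_f=2N_D$ Dirac fermions in a representation of dimension $d_R$. Then $\kappa_A=d_R/(24\pi^2)$ and $c=(d_RN_f+2d_G)/20$, so

$$\rho=\frac59\,\frac{d_RN_f}{d_RN_f+2d_G}.\tag{30}$$

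For SU(3) with eight flavors, $\rho=1/3$. The value $v/F\simeq0.2$ discussed in Ref. [2] would then require $\eta(m_AR)\le0.12$. A Higgs boson that is a pure dilaton, with $F=v$, would require $\eta(m_TR)\le1/3$.

Suppose, finally, that one eigenstate has exactly the standard model coupling to $WW$. In the effective theory that state is $h$, and its decay constant is $v$. Equation (29) then gives

$$\frac{\eta(m_TR)}\rho-1\le\frac{F_2^2}{v^2}\le\frac1{\rho\,\eta(m_AR)}-1 .\tag{31}$$

If $\eta(m_TR)>\rho$, the second light scalar proposed in Ref. [2] is required, and its decay constant is tied to the electroweak scale.

## 5. Conclusion

The dilaton and the spin-2 states contribute to a single positive spectral measure, whose short-time response is set by the central charge. This gives an optimal upper bound on the dilaton decay constant, and it excludes $F_\sigma\gg\sqrt c\,m_F$ in any theory that walks down to $m_F$. With a sufficiently high spin-2 threshold, it also forces scalar states to exist and gives an optimal lower bound on their total $F^2$. Their mean-square mass is then fixed, within explicit factors, by the smeared anomaly $b$, and their mixing with the composite Higgs is bounded on both sides.

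I have not computed $\kappa_\pm$, $m_T$ or $b$ in a particular gauge theory. Whether a parametrically light dilaton appears at a given conformal edge therefore remains a dynamical question. Under the conditions of Theorem 2, the mean scalar mass vanishes in units of $1/R$ exactly when $bR^4/c$ does. The Euclidean bounds (13) and (23) involve only two-point functions of $\theta_{\mu\nu}$ and can in principle be evaluated on the lattice.
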